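# Analytic twisted Dirac structures and the failure of the h-principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which homotopy classes of almost Dirac structures on a closed oriented 3-manifold contain a real analytic twisted Dirac structure. Classes with even-dimensional leaves always do. A class with odd-dimensional leaves does if and only if an integer, its degree, vanishes. The same obstruction applies to smooth structures that are locally definable in an o-minimal structure. We also determine which classes contain an analytic structure with an open leaf, and we derive restrictions on analytic presymplectic groupoids.

## 1. Introduction

Twisted Dirac structures [Co, SW] are the infinitesimal data of twisted presymplectic groupoids [BCWZ]. Such a structure is a Lagrangian subbundle of $TM\oplus T^*M$ that satisfies a differential equation. It is natural to ask whether the equation restricts the homotopy class of the subbundle.

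The standard examples give little guidance. Graphs of bivectors and of 2-forms can be scaled to zero, so each family lies in a single homotopy class. Foliations do carry homotopy information. Every hyperplane field on a closed manifold is homotopic to a smooth foliation, by Thurston [Th], whereas the 3-sphere has no analytic foliation of codimension one, by Haefliger [Ha]. Haefliger's theorem does not obstruct Dirac structures, however, since their leaves may change dimension.

In this paper we show that there is an obstruction for analytic Dirac structures, whatever singularities and twisting form are allowed, and that in dimension three it is the only one. A homotopy class is described there by its parity, a class $w\in H^1(M;\mathbb Z_2)$ and an integer $\deg$. The results are summarized below.

| type of structure | classes with an analytic representative |
|---|---|
| even-dimensional leaves | all |
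| odd-dimensional leaves | $\deg=0$ |
| with an open leaf | $\deg=0$, and $w$ is dual to embedded tori and Klein bottles |

In particular, only one of the infinitely many odd classes on $S^3$ contains an analytic twisted Dirac structure.

Our description of Lagrangian subbundles is the three-dimensional case of the description by pure spinors [Gu, ABM]. The untwisted integrability condition becomes the classical equation for an inverse Jacobi multiplier [BG], and the obstruction comes from combining it with the curve selection lemma. The singularities used in our constructions are odd-dimensional versions of the logarithmic ones of [GMP] and the elliptic ones of [CG].

These results fall short of solving the general existence problem. We do not decide it for arbitrary smooth structures, nor in higher dimensions.

**Outline of the paper:** Section 2 introduces the invariants and states the theorems. Section 3 derives the obstructions from the geometry of the degeneracy locus. Section 4 constructs analytic structures in all remaining classes. Section 5 gives examples and the consequences for presymplectic groupoids.

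## 2. Basic definitions and the main results

### 2.1. Twisted Dirac structures

An **almost Dirac structure** on $M$ is a subbundle $L\subset TM\oplus T^*M$ that is Lagrangian for the pairing $\langle(u,\xi),(v,\eta)\rangle=\xi(v)+\eta(u)$. Given a closed 3-form $\phi$, it is a **$\phi$-twisted Dirac structure** if $\Gamma(L)$ is preserved by the bracket
$$[(u,\xi),(v,\eta)]_\phi=([u,v],\ \mathcal L_u\eta-i_vd\xi+\phi(u,v,\cdot)).$$
This condition is the vanishing of a tensor, so it can be checked on a dense open set. For the graph of a 2-form $\omega$ it reads $d\omega+\phi=0$.

The dimension of the projection of $L$ to $TM$ is locally constant modulo 2. We call $L$ **odd** or **even** accordingly. If $L$ is integrable, this is the parity of the dimension of its leaves.

Throughout, $M$ is a closed, connected, oriented, real analytic 3-manifold with an analytic volume form $\nu$. We use three standard facts about such manifolds [Gr, Ca]:

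- Smooth maps and sections have $C^1$-close analytic approximations.
- An exact analytic form has an analytic primitive.
- A surjection of coherent analytic sheaves is surjective on global sections (Cartan's Theorem B).

Real line bundles are given their flat structure, with transition functions $\pm1$.

### 2.2. Homotopy classes in dimension three

A nonzero pair $(f,X)\in\mathbb R\oplus T_xM$ defines an odd Lagrangian subspace
$$L(f,X)=\{(fv,\ i_vi_X\nu):v\in T_xM\}+\mathbb R\,(X,0).$$
If $f\ne0$, this is the graph of the 2-form $i_X\nu/f$. If $f=0$, it is $\mathbb RX\oplus X^\circ$, where $^\circ$ denotes the annihilator. Every odd Lagrangian subspace arises in this way, from a pair that is unique up to scale.

Dually, for a covector $\alpha$ let $\pi_\alpha$ be the bivector with $i_{\pi_\alpha}\nu=\alpha$. A nonzero pair $(g,\alpha)\in\mathbb R\oplus T^*_xM$ defines an even Lagrangian subspace
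$$L'(g,\alpha)=\{(i_\xi\pi_\alpha,\ g\xi):\xi\in T_x^*M\}+\mathbb R\,(0,\alpha).$$
It is the graph of $\pi_\alpha/g$ if $g\ne 0$, and $\operatorname{Ker}\alpha\oplus\mathbb R\alpha$ if $g=0$.

Thus an odd almost Dirac structure is given by a real line bundle $\ell$ and a nowhere vanishing section $(f,X)$ of $(\mathbb R\oplus TM)\otimes\ell$. Even structures are described in the same way.

Since $M$ is parallelizable, structures of either parity are maps $M\to\mathbb RP^3$. We put $w(L)=w_1(\ell)$ and let $\deg L$ be the degree of this map. Counting preimages of $[1:0]$ gives, when the zeros of $X$ are isolated,
$$\deg L=\sum_{X(x)=0}\operatorname{sign}f(x)\cdot\operatorname{ind}_x(X).\tag{2.1}$$
The same formula holds for $(g,\alpha)$. Each term is independent of the local trivialization of $\ell$, because in dimension three both factors change sign when the trivialization is reversed.

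**Lemma 2.1.** *Homotopy classes of almost Dirac structures of a given parity correspond bijectively to pairs $(w,d)\in H^1(M;\mathbb Z_2)\times\mathbb Z$ with $d\equiv w^3[M]\pmod 2$, by $L\mapsto(w(L),\deg L)$.*

*Proof.* Every $w$ is induced by a map to $\mathbb RP^3$, by cellular approximation. The congruence holds because the cube of the generator of $H^1(\mathbb RP^3;\mathbb Z_2)$ is the top class. Since $\pi_2(\mathbb RP^3)=0$, two maps with the same $w$ are homotopic outside a ball. They then differ by an element of $\pi_3(\mathbb RP^3)=\mathbb Z$, whose generator changes the degree by 2. ∎

### 2.3. The main results

Call a smooth odd structure **tame** if every point has a chart in which $L=L(f,X)$ with $f$ definable in some o-minimal expansion of the real field [vdD]. Analytic structures are tame. So are structures for which $f$ is locally built from finitely many restricted analytic functions and exponentials, including flat functions such as $e^{-1/x^2}$.

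**Theorem 2.2.** *Let $\phi$ be any smooth 3-form on $M$. Every tame odd $\phi$-twisted Dirac structure has degree zero.*

**Theorem 2.3.** *Let $\phi$ be an analytic 3-form and $L_0$ an almost Dirac structure on $M$.*

(i) *If $L_0$ is even, it is homotopic to an analytic $\phi$-twisted Dirac structure.*

(ii) *If $L_0$ is odd, it is homotopic to one if and only if $\deg L_0=0$.*

The odd structures used for (ii) have only one-dimensional leaves. Asking for an open leaf produces a second obstruction. Call $w\in H^1(M;\mathbb Z_2)$ **toral** if it is Poincaré dual to a possibly empty disjoint union of embedded tori and Klein bottles.

**Theorem 2.4.** *Let $\phi$ be an analytic 3-form. An odd almost Dirac structure $L_0$ is homotopic to an analytic $\phi$-twisted Dirac structure with an open leaf if and only if $\deg L_0=0$ and $w(L_0)$ is toral.*

None of these conditions depends on $\phi$.

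## 3. The degeneracy locus

The **degeneracy locus** of an odd structure $L=L(f,X)$ is the set $Z=\{f=0\}$. Note that $X$ has no zeros near $Z$. Write $\phi=h\nu$.

**Lemma 3.1.** (i) *$L(f,X)$ is a $\phi$-twisted Dirac structure if and only if*
$$X(f)=f\,(\operatorname{div}X+fh).\tag{3.1}$$

(ii) *$L'(g,\alpha)$ is a $\phi$-twisted Dirac structure if and only if $\alpha\wedge d\alpha=0$.*

*Proof.* (i) Where $f\neq0$, we have
$$d(i_X\nu/f)+\phi=f^{-2}\big(f\operatorname{div}X-X(f)+f^2h\big)\,\nu .$$
On the interior of $Z$, equation (3.1) is trivial. There $L$ is the Dirac structure of a line field, which is integrable for every $\phi$. So the two conditions agree on a dense open set, and hence everywhere.

(ii) The twisting form plays no role, because the projection of $L'$ to $TM$ has dimension at most two. Where $g\ne0$, the Jacobi identity for $\pi_\alpha/g$ is $(\alpha/g)\wedge d(\alpha/g)=0$. On the interior of $\{g=0\}$, integrability is the Frobenius condition for $\operatorname{Ker}\alpha$. We conclude by density again. ∎

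Equation (3.1) says that $\log|f|$ has bounded derivative along $X$. For a tame structure, its full differential is unbounded near $Z$.

**Lemma 3.2.** *Let $L$ be tame, and fix a Riemannian metric on $M$. For every $K>0$ there is $\varepsilon>0$ such that $|df|>K|f|$ wherever $0<|f|\le\varepsilon$.*

*Proof.* Otherwise $|df|/|f|$ is bounded along a sequence of points outside $Z$ that converges to some $z\in Z$. This property is unchanged if we change the metric or multiply $f$ by a smooth nowhere vanishing function. We may therefore work in a Euclidean chart where $f$ is definable.

For some $K'$, the point $z$ lies in the closure of the definable set
$$E=\{f\ne0,\ |df|\le K'|f|\}.$$
By curve selection [vdD], there is a continuous definable curve $\gamma:[0,1]\to\mathbb R^3$ with $\gamma(0)=z$ and $\gamma((0,1])\subset E$. After shortening it, we may assume that it is $C^1$ on $(0,1]$ and that its coordinates are monotone. It then has finite length.

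Since $|d\log|f||\le K'$ on $E$, the function $\log|f|$ is bounded along $\gamma((0,1])$. This contradicts $f(z)=0$. ∎

*Proof of Theorem 2.2.* Let $\widetilde M\to M$ be the double cover, possibly disconnected, formed by the unit vectors of $\ell$. On $\widetilde M$, the pair $(f,X)$ consists of an ordinary function and a vector field, and both change sign under the deck transformation.

Near $Z$, the norm $|X|$ is bounded below, and $|X(f)|\le C|f|$ by (3.1). At any point near $Z$ where $\nabla f$ is a multiple of $X$, we therefore have
$$|df|=|X(f)|/|X|\le K|f|,$$
with $K$ independent of the point. By Lemma 3.2, we can choose $\varepsilon>0$ so that

- $X$ has no zeros on $\{|f|\le\varepsilon\}$;
- $X$ and $\nabla f$ are linearly independent along $\Sigma=\{f=\varepsilon\}$.

Hence $U=\{f\ge\varepsilon\}\subset\widetilde M$ is a compact 3-manifold with smooth boundary $\Sigma$. Either may be empty.

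The component of $X$ tangent to $\Sigma$ vanishes nowhere, so $\chi(\Sigma)=0$. Also, linear interpolation joins $X|_\Sigma$ to the outward normal $-\nabla f$ through nowhere vanishing fields.

Perturb $X$ over $\{|f|>\varepsilon\}\subset M$ so that its zeros are isolated. This does not change the degree. Each zero has exactly one lift at which $f>0$, and that lift lies in $U$. By (2.1) and the Poincaré–Hopf theorem,
$$\deg L=\sum_{x\in U,\ X(x)=0}\operatorname{ind}_x(X)=\chi(U)=\tfrac12\chi(\Sigma)=0.\qquad∎$$

In the analytic case, (3.1) also controls the topology of $Z$.

**Proposition 3.3.** *If an analytic twisted Dirac structure $L$ has an open leaf, then $w(L)$ is toral.*

*Proof.* Choose $(f,X)$ analytic. The open leaf means that $f\not\equiv0$, so $Z$ has empty interior.

Near a point of $Z$, take analytic coordinates $(x,y,t)$ with $X=\partial_t$. Equation (3.1) has the form $\partial_tf=cf$ with $c$ smooth. Hence $f$ is a positive function times $f_0(x,y)=f(x,y,0)$. Near the origin, the zero set of $f_0$ consists of the origin and finitely many disjoint smooth arcs tending to it. The sign of $f_0$ changes across an even number of these arcs.

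The points at which $Z$ is not a smooth surface are therefore isolated in each transversal to $X$. By compactness, they form finitely many closed orbits $C_1,\dots,C_r$.

Let $Z_1$ be the closure of the set of smooth points of $Z$ across which $f$ changes sign. It is a mod 2 cycle and a union of orbits. A generic loop meets it an odd number of times exactly when $\ell$ is nontrivial along the loop. So $Z_1$ is dual to $w(L)$.

It remains to resolve $Z_1$ along the circles $C_j$. The field $X$ identifies $\ell^*|_{C_j}$ with $TC_j$, so $\ell$ is trivial near $C_j$, and we may regard $f$ as a function there. Near $C_j$, the set $Z_1$ is a bundle of stars whose complementary sectors have alternating signs. The monodromy preserves the positive sectors.

Pair the two sheets that bound each positive sector, and push their common edge slightly into that sector. Doing this along each $C_j$ produces a closed, embedded, locally flat surface $S$ homologous to $Z_1$.

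As an abstract surface, $S$ is obtained by cutting $Z_1$ along closed orbits and regluing. The orbits therefore define a nonsingular one-dimensional topological foliation of $S$. Hence each component of $S$ has Euler characteristic zero. Finally, a locally flat surface in a 3-manifold can be smoothed. ∎

## 4. Constructing analytic Dirac structures

### 4.1. Proof of Theorem 2.3

Let $(w,d)$ be the invariants of $L_0$, and let $\ell$ be the line bundle with $w_1(\ell)=w$.

(i) Choose an analytic section $u$ of $\ell$ which, in flat trivializations, is a Morse function with $N\ge|d|$ critical points. To obtain one, add cancelling pairs of critical points to a generic smooth section and approximate it. Since $TM$ is trivial,
$$N\equiv w_3(T^*M\otimes\ell)[M]=w^3[M]\equiv d\pmod 2 .$$
So $d$ is a sum of $N$ terms $\pm1$. Choose an analytic section $g$ of $\ell$, nonzero at the critical points, with signs such that
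$$\sum_{du(x)=0}\operatorname{sign}g(x)\cdot\operatorname{ind}_x(du)=d.$$
By Lemma 3.1(ii), $L'(g,du)$ is an analytic $\phi$-twisted Dirac structure. By Lemma 2.1, it is homotopic to $L_0$.

(ii) Necessity is Theorem 2.2. Conversely, suppose $d=0$, so that $w^3=0$. The only obstruction to a nowhere vanishing section of $TM\otimes\ell$ is its Euler class.

If $w=0$, the bundle is trivial. If $w\neq0$, the Euler class lies in the twisted group $H^3(M;\mathbb Z^w)\cong\mathbb Z_2$. It is detected by its mod 2 reduction, which is $w^3=0$.

In both cases there is a nowhere vanishing analytic section $X$. The structure $L(0,X)$ satisfies (3.1) and has invariants $(w,0)$, so it is homotopic to $L_0$. ∎

### 4.2. Proof of Theorem 2.4

Necessity follows from Theorem 2.2 and Proposition 3.3.

Conversely, let $w$ be toral. We construct a 2-form with two kinds of poles. Poles along a surface will realize $w$, and a pole along a circle will absorb the cohomology class of $\phi$.

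*The surface.* Let $\ell$ be the line bundle with $w_1(\ell)=w$. It has a smooth section whose transverse zero set is a union of tori and Klein bottles. An analytic approximation $s$ has the same property. Let $S$ be its zero set.

Each component of $S$ fibres analytically over a circle. Using an analytic tubular retraction, we obtain a closed analytic 1-form $\alpha_0$ near $S$ whose restriction to $S$ vanishes nowhere.

The coherent sheaf $\Omega^1/s^2\Omega^1$ is supported on $S$, so $\alpha_0$ defines a global section of it. By Theorem B, there is an analytic 1-form $\alpha$ on $M$ with $\alpha-\alpha_0$ divisible by $s^2$ near $S$. In particular, $d\alpha$ is divisible by $s$. Put
$$\omega_1=\frac{ds}{s}\wedge\alpha .$$
Then $d\omega_1=-ds\wedge d\alpha/s$ extends analytically to $M$.

*The circle.* Choose an analytic map $(x,y):M\to\mathbb R^2$ with regular value $0$, whose zero set is a circle $C$ disjoint from $S$. For instance, approximate a smooth map that is a nonzero constant outside a small ball and vanishes transversally on an unknot.

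Let $\rho=x^2+y^2$. Take a closed analytic 1-form $\beta_0$ near $C$ with $\int_C\beta_0=1$. As above, there is an analytic 1-form $\beta$ on $M$ with $\beta-\beta_0$ divisible by $\rho^2$ near $C$, so that $d\beta$ is divisible by $\rho$. For $c\in\mathbb R$, put
$$\omega_2=\frac{dx\wedge dy+c\,\beta\wedge(x\,dy-y\,dx)}{\rho}.$$
The forms $dx\wedge dy/\rho$ and $(x\,dy-y\,dx)/\rho$ are closed. Hence
$$d\omega_2=c\,d\beta\wedge(x\,dy-y\,dx)/\rho$$
also extends analytically to $M$.

*The twisting form.* Apply Stokes' theorem to $\omega_1+\omega_2$ on $\{|s|\ge\varepsilon,\ \rho\ge\varepsilon\}$, and let $\varepsilon\to0$.

On $\{|s|=\varepsilon\}$, the form $\omega_1$ restricts to zero. The integral of $\omega_2$ there tends to zero, because $\omega_2$ is smooth on the enclosed neighbourhood of $S$. For the same reason, the integral of $\omega_1$ over $\{\rho=\varepsilon\}$ tends to zero. On this torus $dx\wedge dy$ restricts to zero, and the remaining term gives
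$$\int_M d(\omega_1+\omega_2)=\pm2\pi c .$$
Choose $c$ so that this integral equals $-\int_M\phi$. Then $d(\omega_1+\omega_2)+\phi=dB$ for an analytic 2-form $B$. The form $\omega=\omega_1+\omega_2-B$ satisfies $d\omega+\phi=0$ outside $S\cup C$.

*The Dirac structure.* Define analytic sections $f$ of $\ell$ and $X$ of $TM\otimes\ell$ by
$$f=s\rho,\qquad i_X\nu=s\rho\,\omega .$$
Along $S$ we have $i_X\nu=\rho\,ds\wedge\alpha\ne0$, and along $C$ we have $i_X\nu=s\,dx\wedge dy\ne0$. So $(f,X)$ vanishes nowhere.

The analytic subbundle $L=L(f,X)$ is the graph of $\omega$ on a dense open set. It is therefore a $\phi$-twisted Dirac structure with open leaves. By construction $w(L)=w$, and $\deg L=0$ by Theorem 2.2. Lemma 2.1 completes the proof. ∎

## 5. Examples and presymplectic groupoids

**Example 5.1** (*The 3-sphere*). The odd classes on $S^3$ are indexed by the even integers. Only the class of $TS^3$ contains a tame twisted Dirac structure.

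For an explicit obstructed class, let $u$ be a height function on the round sphere. By (2.1), the analytic almost Dirac structure $L(u,\nabla u)$ has degree $-2$. It cannot be deformed to a tame Dirac structure for any twisting form. In contrast, the even structure $L'(u,du)$ has the same invariants and is integrable.

**Example 5.2** (*Projective space*). On $\mathbb RP^3$, a structure with $w\ne0$ has odd degree, by Lemma 2.1. Hence every tame odd twisted Dirac structure on $\mathbb RP^3$ is homotopic to the tangent bundle.

**Example 5.3** (*Hyperbolic manifolds*). Let $M$ be hyperbolic. Every virtually abelian subgroup of $\pi_1(M)$ is trivial or infinite cyclic, and $M$ is aspherical. So any map from a torus or Klein bottle to $M$ factors up to homotopy through a circle, and only $w=0$ is toral.

Thus every analytic twisted Dirac structure on $M$ with an open leaf is homotopic to $TM$. If an analytic odd structure has $w\neq0$, all its leaves are one-dimensional.

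We finish with the global objects. By [BCWZ, Theorem 2.2], a $\phi$-twisted presymplectic groupoid $(G,\omega)$ over $M$ induces a $\phi$-twisted Dirac structure $L$. It is the image of the Lie algebroid of $G$ under the injective bundle map $a\mapsto(dt(a),\,i_a\omega|_{TM})$, where $t$ is the target map. Hence $L$ is analytic when $G$ and $\omega$ are.

**Corollary 5.4.** *Let $G$ be an analytic twisted presymplectic groupoid over $M$ with an odd-dimensional orbit. Then the induced Dirac structure $L$ is homotopic to the Dirac structure of a line field. If $G$ has an open orbit, then $w(L)$ is toral.*

*Proof.* By Theorem 2.2, $\deg L=0$. The proof of Theorem 2.3(ii) represents this class by a line field. The last statement is Proposition 3.3. ∎

Conversely, all the odd structures constructed in Section 4 come from smooth, possibly non-Hausdorff, twisted presymplectic groupoids. For line fields this is shown in [BCWZ, Section 8.3]. For the structures of Section 4.2, the anchor is injective on a dense open set, so the Lie algebroid is integrable by Debord's theorem [De]. Its source-simply-connected integration carries the required 2-form by [BCWZ, Theorem 2.4].
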